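\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\st}{{\tilde\sigma}}
\newcommand{\stil}{{\tilde s}}
\newcommand{\cl}{{\cal C}}
\newcommand{\bX}{{\bar X}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{Percolation clusters and the shape of the universal ac conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ac conductivity of the random barrier model is bounded, in any dimension, in terms of the radius of gyration of percolation clusters. In dimensions $d\geq 11$ we obtain matching upper and lower bounds which are uniform in the extreme disorder limit. With $w=\omega/\sigma(0)$, the real part of $\sigma/\sigma(0)$ is of order $1+w/\ln(2+w)$, while the frequency scaling factor of the complex conductivity grows as the logarithm of the inverse temperature. It follows that no scaling of frequency leads to the effective medium equation or to the diffusion cluster approximation. This answers a question of Dyre and Schr{\o}der in the negative. The temperature scaling in two and three dimensions is also discussed, and some open questions are listed.
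\end{abstract}
\maketitle

\section{Introduction}

The conductivity of a disordered solid is flat at low frequencies and rises almost linearly at high frequencies, and data taken at different temperatures usually fall on one master curve \cite{dyr00}. The simplest model with this behavior is the random barrier model. Its extreme disorder limit, in which the inverse temperature $\beta$ diverges, is described in the variables
\begin{equation}\label{scal}
\st=\frac{\sigma(s)}{\sigma(0)}\,,\qquad \stil=f(\beta)\frac{s}{\sigma(0)}\,,
\end{equation}
where $s=i\omega$ is the Laplace frequency.

Knowledge of the master curve has come from simulations and approximations. The diffusion cluster approximation (DCA) \cite{sch00,dyr02} predicts
\begin{equation}\label{dca}
\ln\st=(\stil/\st)^{d_0/2}\,,\qquad f\propto\beta^{2/d_0}\,,
\end{equation}
where $d_0$ is a harmonic dimension. The case $d_0=2$ is the effective medium approximation (EMA) \cite{bry80,dyr94}. A later refinement \cite{sch08}, still the standard in current work \cite{lei26}, is
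\begin{equation}\label{fit}
\ln\st=\frac{\stil}{\st}\left(1+\frac83\frac{\stil}{\st}\right)^{-1/3}.
\end{equation}
Dyre and Schr{\o}der \cite{dyr02} asked whether the EMA is exact for all $d\geq 6$, where percolation has mean-field exponents. The closest rigorous result known to us is that of Gu, Hutchcroft and Li \cite{ghl}, who found the order of the dc conductivity of $0-1$ percolation in high dimensions.

We begin with general bounds on $\sigma(s)$. They make precise the old picture that the ac response is a polarization of finite clusters \cite{zvy80,bot85,gef83}. We then determine, for $d\geq11$, the order of the conductivity from dc up to exponentially large scaled frequencies. The result excludes Eqs.\ (\ref{dca}) and (\ref{fit}). We do not prove that $\st$ converges; the statements apply to every limit point.

\section{Hopping and percolation clusters}

Each link $e$ of ${\mathbb Z}^d$, $d\geq2$, has an independent barrier $E\geq0$. We write it as $E(U_e)$, where $E(\cdot)$ is nondecreasing and the {\it label} $U_e$ is uniform on $[0,1]$. Let $p_c$ be the bond percolation threshold. Our only assumption is that, near $E(p_c)$, the barriers have a density lying between two positive constants. The time unit is chosen such that the jump rate is $\Gamma_e=\Gamma(U_e)$, with
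\begin{equation}
\Gamma(u)=\exp\big(-\beta[E(u)-E(p_c)]\big)\,.
\end{equation}
Since $E(\cdot)$ is monotone, and bi-Lipschitz near $p_c$, there are $a,b>0$ and an interval $I=[p_c-\eta,p_c+\eta]$, $0<\eta\leq p_c/2$, such that for $u\geq v$
\begin{equation}\label{rates}
e^{-b\beta(u-v)}\leq\Gamma(u)/\Gamma(v)\leq e^{-a\beta(u-v)}\,.
\end{equation}
The first inequality holds if both $u$ and $v$ are in $I$, the second if at least one is. Throughout, $\beta$ is large. The letters $c$ and $C$ denote positive constants depending only on $d$ and the barrier distribution, and $F\asymp G$ means $cG\leq F\leq CG$.

In units where conductivity equals diffusion constant,
\begin{equation}
\sigma(s)=\frac{s^2}{2d}\int_0^\infty\lan\Delta{\bf r}^2(t)\ran e^{-st}dt\,,
\end{equation}
where the brackets include the disorder average. It is standard \cite{dem89} that $\sigma(s)=\lan\Gamma\ran-\lan V(s-H)^{-1}V\ran$. Here $V$ is the local drift along the first axis and $H$ is the self-adjoint generator of the environment seen from the particle. Equivalently, with $X(x)=x_1$, for $s\geq0$
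\begin{equation}\label{var}
\sigma(s)=\inf\Big\lan\sum_{i=1}^d\Gamma_{0e_i}[\psi(e_i)-\psi(0)]^2+s\phi(0)^2\Big\ran .
\end{equation}
The infimum is over ``potentials'' $\psi=X+\phi$, where $\phi$ is a translation-covariant, square-integrable function of the labels. The spectral theorem gives a positive measure $m$ with
\begin{equation}\label{spec}
\sigma(s)=\sigma(0)+\int\frac{s\gamma}{s+\gamma}\,m(d\gamma)\,,
\end{equation}
which is the bulk form of Eq.\ (17) of Ref.\ \cite{dyr02}. Thus, for $s>0$, $\sigma$ is increasing and concave, and $\sigma/s$ is decreasing. We define
\begin{equation}
J(s)\equiv-s^2\frac{d}{ds}\frac{\sigma}{s}=\sigma(0)+\int\frac{s^2\gamma}{(s+\gamma)^2}\,m(d\gamma)\,.
\end{equation}
Clearly $J$ increases and $J/s^2$ decreases. Comparing integrands one finds
\begin{gather}
J(\omega)\leq\re\sigma(i\omega)\leq2J(\omega)\,,\label{reJ}\\
|\im\sigma(i\omega)-\sigma(\omega)|\leq\re\sigma(i\omega)\,.\label{imJ}
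\end{gather}

A link is {\it open at level} $p$ if $U_e\leq p$. Let $\cl_p(x)$ be the open cluster of $x$, and let $\cl=\cl_p(0)$. We write $\tau_p(x)$ for the probability that $x\in\cl$, and put
\[
\delta=p_c-p\,,\quad \chi_t=\sum_x|x_1|^t\tau_p(x)\,,\quad \chi=\lan|\cl|\ran\,.
\]
For $p<p_c$ the cluster size has an exponential tail. We shall use the van den Berg--Kesten (BK) inequality and the tree-graph inequality \cite{gri99,aiz84}. The latter reads ${\rm Prob}(x,z\in\cl)\leq\sum_v\tau_p(v)\tau_p(x-v)\tau_p(z-v)$. We also use {\it mass transport}: $\lan\sum_zF(0,z)\ran=\lan\sum_zF(z,0)\ran$ for any covariant, absolutely summable $F$. In particular, a covariant field has the same mean as its average over $\cl$.

Let $\bX_A$ denote the average of $X$ over a finite set $A$. For $p<p_c$ the central quantity is the mean-square radius of gyration along one axis,
\begin{equation}\label{M}
M(p)=\Big\lan\frac1{|\cl|}\sum_{\cl}(X-\bX_\cl)^2\Big\ran=\lan\bX_\cl^2\ran\,.
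\end{equation}
The second equality is mass transport. Adding the two expressions gives $2M=\lan|\cl|^{-1}\sum_\cl X^2\ran$. The same argument with the weight $|\cl|$ gives $2\lan|\cl|\bX_\cl^2\ran=\chi_2$.

Our general result is that, for $0<\delta\leq\eta$ and $s>0$,
\begin{equation}\label{gen}
-\frac{Cs\sqrt{\chi^3\chi_4}}{\beta\Gamma(p)}\leq\frac{\sigma(s)}{s}-M(p)\leq\frac{C\Gamma(p)[1+M(p)]}{\beta s}\,.
\end{equation}
For the upper bound, insert into Eq.\ (\ref{var}) the potential $\psi_p=X+\phi_p$ defined by $\psi_p(x)=\bX_{\cl_p(x)}$. It has $\lan\phi_p^2\ran=M(p)$ and is constant across open links. Given the set of open links, a closed link has mean rate at most $C\Gamma(p)/\beta$ by Eq.\ (\ref{rates}). This proves the upper bound.

For the lower bound, discard the closed links from Eq.\ (\ref{var}) and average the remaining terms over $\cl$. Put $\zeta=X-\bX_\cl$, and let $\ell(x)$ be the distance from $0$ to $x$ within $\cl$. Choose a spanning tree of shortest paths from $0$, using only the set of open links. Let $A_e$ be the set of sites separated from $0$ by the tree link $e$, and put $q_e=\sum_{A_e}\zeta$. Since $\sum_\cl\zeta=0$, we have $\sum_\cl\zeta\psi=\sum_eq_e\nabla_e\psi$. From $(\phi+\zeta)^2\geq0$ we get $\sum_\cl\phi^2\geq\sum_\cl\zeta^2-2\sum_\cl\zeta\psi$. Completing the square on each tree link now gives, for any potential,
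\begin{equation}\label{tree}
\sum_e\Gamma_e(\nabla_e\psi)^2+s\sum_\cl\phi^2\geq s\sum_\cl\zeta^2-s^2\sum_e\frac{q_e^2}{\Gamma_e}\,.
\end{equation}
Given the set of open links, each of them has mean resistance
\begin{equation}\label{r}
r(p)=\frac1p\int_0^p\frac{du}{\Gamma(u)}\leq\frac{C}{\beta\Gamma(p)}\qquad(p\in I)\,.
\end{equation}
Moreover, $q_e^2\leq|A_e|\sum_\cl X^2$ and $\sum_e|A_e|=\sum_\cl\ell$. The Cauchy--Schwarz inequality therefore yields
\[
\Big\lan\frac1{|\cl|}\sum_eq_e^2\Big\ran\leq\chi_4^{1/2}\Big\lan\sum_\cl\ell^2\Big\ran^{1/2}.
\]
A path of length $\ell$ can be cut into three consecutive pieces in at least $\ell^2/2$ ways, so the BK inequality gives $\lan\sum_\cl\ell^2\ran\leq2\chi^3$. Dividing Eq.\ (\ref{tree}) by $|\cl|$ and averaging completes the proof of Eq.\ (\ref{gen}).

For fixed $p$ and $s=\Gamma(p)$, Eq.\ (\ref{gen}) says that $\sigma/s=M(p)+O(1/\beta)$ in every dimension. It also constrains the temperature scaling. Suppose that $\chi$ and $\chi_4$ grow at most as a power of $1/\delta$, and that $M$ diverges at $p_c$. For any fixed $k\geq 0$, taking $\delta=K\ln\beta/\beta$ with $K$ large, and then $\delta=1/\beta$, we find
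\begin{align}
\sigma(s)/s&\geq M(p_c-K\ln\beta/\beta)-1\quad(s\leq\beta^k)\,,\label{low1}\\
\sigma(1)&\leq2M(p_c-1/\beta)+1\,.\label{low2}
\end{align}
Since $M\leq\chi_4$, Eq.\ (\ref{low2}) shows that $\sigma(0)\leq\beta^k$ for some $k$. We may thus use Eq.\ (\ref{low1}) at $s=\sigma(0)/\max(f,1)$. Consequently, if $\st$ stays bounded at $\stil=1$, then
\begin{equation}\label{flow}
f(\beta)\geq{\rm const}\times M(p_c-K\ln\beta/\beta)\,.
\end{equation}

In two dimensions this conclusion is unconditional. Let $\xi$ be the correlation length, which is bounded by a power of $1/\delta$, and let $\pi_1$ be the critical probability of a connection from $0$ to distance $\xi$. Kesten \cite{kes87} proved that
\[
\chi\asymp\xi^2\pi_1^2\,,\quad\lan|\cl|^2\ran\asymp\xi^4\pi_1^3\,,\quad\chi_t\asymp\xi^t\chi\quad(t=2,4)\,.
\]
The four-arm probability $\pi_4$ obeys $\delta\xi^2\pi_4\asymp1$ and $\pi_4\leq C\pi_1^{1/2}/\xi$ (see Sec.\ 3 of Ref.\ \cite{ber21}), whence $\xi^2\pi_1\geq c\delta^{-2}$. Let $n$ count the sites of $\cl$ with $|x_1|\geq c\xi$. The Paley--Zygmund inequality for the distribution $\tau_p/\chi$ gives $\lan n\ran\geq c\chi$. Hence
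\[
M\geq c\xi^2\lan n/|\cl|\ran\geq c\xi^2\lan n\ran^2/\lan|\cl|^2\ran\geq c\delta^{-2}\,.
\]
So on the square lattice $f$ is at least of order $(\beta/\ln\beta)^2$, and the temperature scaling of Eq.\ (\ref{dca}) fails for every $d_0>1$.

In three dimensions we can only argue heuristically. Scaling theory gives $M\propto\delta^{-(2\nu-\beta_p)}$, where $\nu$ and $\beta_p$ are the usual percolation exponents \cite{gef83}. A master curve like Eq.\ (\ref{dca}), extended to $s=1$, has $\sigma(1)\approx f$ up to logarithms. Equations (\ref{low1}) and (\ref{low2}) then suggest that $f$ has the exponent $2\nu-\beta_p\approx1.33$ \cite{wan13}. The simulations quoted in Ref.\ \cite{dyr02} give $1.37$ and $1.3$, whereas the DCA gives $1.48$.

\section{The extreme disorder limit in high dimensions}

From now on $d\geq11$. Our main result is the following.
\begin{itemize}
\item \textbf{For $0\leq\omega\leq e^{c\beta}$ and $w=\omega/\sigma(0)$,}
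\begin{equation}\label{main1}
\frac{\re\sigma(i\omega)}{\sigma(0)}\asymp1+\frac{w}{\ln(2+w)}\,.
\end{equation}
\item \textbf{Put $f_0=M(p_c-1/\beta)$. Then $f_0\asymp\ln\beta$, and for the scaling $f=f_0$ and $0\leq\stil\leq cf_0$,}
\begin{equation}\label{main2}
1+(1-C/f_0)\,\stil\ \leq\ \st\ \leq\ C+\stil\,.
\end{equation}
\end{itemize}

Before proving this we note what it means for the approximations. At large $\stil$ the solutions of Eqs.\ (\ref{dca}) and (\ref{fit}) behave as $\stil/(\ln\stil)^k$, with $k=2/d_0$ and $k=3/2$ respectively. They are unbounded and sublinear. Suppose that, for some choice of $f$, the true $\st$ has a finite limit along a sequence $\beta\to\infty$. By Eq.\ (\ref{main2}) and monotonicity, $f_0/f$ stays bounded, so it has a limit point $\alpha\geq0$. The limiting curve lies between $1+\alpha\stil$ and $C+\alpha\stil$. It is thus either bounded or asymptotically linear, and it solves neither equation. In particular, {\it the EMA is not exact in any dimension $d\geq11$.}

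Fitting only the real part does not help. At $\stil=i\tilde\omega$ the approximations have $\ln\st=[1+o(1)]\ln\tilde\omega+i[\pi/2+o(1)]$, so $\re\st$ is of order $\tilde\omega/(\ln\tilde\omega)^{1+k}$. By Eq.\ (\ref{main1}), any finite limit of the true real part is bounded or of order $\tilde\omega/\ln\tilde\omega$. Note also that, at fixed $\stil$ in the scaling $f=f_0$, one has $w\to0$. The scaling which keeps the complex conductivity finite therefore pushes the unbounded rise of the real part off to infinity.

Equations (\ref{main1}) and (\ref{main2}) follow from three estimates. For $1\leq y\leq\eta\beta$ define
\begin{equation}
p_y=p_c-y/\beta\,,\qquad s_y=(y/\beta)^2\,\Gamma(p_y)\,.
\end{equation}
The first estimate sharpens Eq.\ (\ref{gen}): for all $s>0$,
\begin{equation}\label{A}
-\frac Cy\,\frac{s}{s_y}\leq\frac{\sigma(s)}s-M(p_y)\leq\frac Cy\Big(1+\frac{s_y}{s}\Big)\,.
\end{equation}
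The other two are
\begin{gather}
dM/dp\asymp1/\delta\qquad(0<\delta\leq\eta)\,,\label{B}\\
\sigma(0)\asymp\beta^{-2}\,.\label{Cdc}
\end{gather}
The last of these agrees with the prefactor exponent $(d-2)\nu$ of Refs.\ \cite{tyc89,led89}, evaluated at $d=6$.

Assume these estimates for the moment. For $\Lambda\geq1$, Eqs.\ (\ref{A}) and (\ref{B}) give
\[
\int_{s_y}^{s_{y+\Lambda}}\frac{J(s)}{s}\,\frac{ds}s=M(p_y)-M(p_{y+\Lambda})+O(1/y)\,,
\]
where the difference on the right is $\asymp\ln(1+\Lambda/y)$ and all constants are independent of $\Lambda$. Since $y\ln(1+\Lambda/y)\geq\ln(1+\Lambda)$, we can fix $\Lambda$ so large that the integral is $\asymp1/y$ for $1\leq y\leq\eta\beta/2$. By Eq.\ (\ref{rates}), $\ln(s_{y+\Lambda}/s_y)$ lies between $a\Lambda$ and $(b+2)\Lambda$. The monotonicity of $J$ and $J/s^2$ shows that $J/s$ varies by a bounded factor over this range. Hence $J(s_y)\asymp s_y/y$, and Eqs.\ (\ref{reJ}), (\ref{imJ}) and (\ref{A}) give, at $\omega=s_y$,
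\begin{equation}\label{both}
\re\sigma\asymp\frac\omega y\,,\qquad\im\sigma=\omega\,[M(p_y)+O(1/y)]\,.
\end{equation}
At this frequency $w\asymp y^2\Gamma(p_y)$, so $\ln(2+w)\asymp y$ and $w/y\geq c$. This proves Eq.\ (\ref{main1}) for $s_1\leq\omega\leq s_{\eta\beta/2}$. For $\omega\leq s_1$ it follows from $\sigma(0)\leq\re\sigma\leq2J(s_1)$ and $s_1\asymp\sigma(0)$.

Integrating Eq.\ (\ref{B}) gives $f_0\asymp\ln\beta$. For $s\leq s_1$, Eq.\ (\ref{A}) with $y=1$ gives $\sigma(s)\leq sf_0+Cs_1$. It also gives $\sigma(s_1)\geq s_1(f_0-C)$, so by concavity $\sigma(s)\geq\sigma(0)+s(f_0-C)$. This proves Eq.\ (\ref{main2}).

\section{Cluster statistics near threshold}

It remains to prove Eqs.\ (\ref{A})--(\ref{Cdc}). We use the following known results for $d\geq11$:
\begin{gather}
\chi\asymp1/\delta\,,\qquad{\rm Prob}(|\cl_{p_c}(0)|\geq k)\leq Ck^{-1/2}\,,\label{in1}\\
\tau_p(x)\leq C(1+|x|)^{2-d}e^{-c\sqrt\delta\,|x|}\quad(p\leq p_c)\,,\label{in2}\\
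\Sigma(p)\geq c\,(p-p_c)^3\quad(p>p_c)\,.\label{in3}
\end{gather}
Equation (\ref{in1}) follows from the triangle condition \cite{aiz84,bar91}, which was established in Refs.\ \cite{har90,fit17}. Equation (\ref{in2}) is Theorem 1.1 of Ref.\ \cite{hms}. In Eq.\ (\ref{in3}), $\Sigma(p)$ is the dc conductivity, defined by Eq.\ (\ref{var}), when open links have rate 1 and closed links rate 0. This bound is Theorem 1.1 of Ref.\ \cite{ghl} in its equivalent conductivity form.

Summing Eq.\ (\ref{in2}) gives $\chi_2\leq C\delta^{-2}$ and $\chi_4\leq C\delta^{-3}$. It also gives $\sum_{|x|\leq R}\tau_p(x)\leq CR^2$ for $R\geq1$. For small $\delta$, half of $\chi$ therefore comes from $|x|\geq c\delta^{-1/2}$, so $\chi_2\asymp\delta^{-2}$. With $\sqrt{\chi^3\chi_4}\leq C\delta^{-3}$, the lower bound of Eq.\ (\ref{gen}) becomes the lower bound of Eq.\ (\ref{A}).

We next prove the lower bound in Eq.\ (\ref{Cdc}). Let $p=p_c+1/\beta$. For any potential $\psi$, let $\bar\psi$ be its conditional mean given the set of open links; this is again an admissible potential. On an open link, the Cauchy--Schwarz inequality shows that the conditional mean of $\Gamma_e(\nabla_e\psi)^2$ is at least $(\nabla_e\bar\psi)^2/r(p)$. Thus, by Eqs.\ (\ref{r}) and (\ref{in3}),
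\[
\sigma(0)\geq\Sigma(p)/r(p)\geq c\beta^{-2}\,.
\]
The upper bound in Eq.\ (\ref{Cdc}) follows from Eq.\ (\ref{A}) with $y=1$ and $s\to0$.

Two moment bounds are needed for the remaining steps. The first concerns $T_u(k)=\lan\min(|\cl_u(0)|,k)\ran$. For any fixed $K$,
\begin{equation}\label{T}
T_u(k)\leq C_K\sqrt k\quad{\rm if}\ \ u\in I,\ k\geq1,\ \sqrt k\,(u-p_c)\leq K\,.
\end{equation}
For $u\leq p_c$ this follows from Eq.\ (\ref{in1}). Above $p_c$ we use a differential inequality of the Aizenman--Barsky type \cite{aiz87}. Opening a link changes $\min(|\cl|,k)$ only if $|\cl|<k$ and the link leaves $\cl$. Given $\cl$, the mean change is then at most $T_u(k)$. Russo's formula gives $dT_u/du\leq CT_u^2$, so $1/T_u\geq ck^{-1/2}-C(u-p_c)$. This proves Eq.\ (\ref{T}) for small $K$. The general case follows because $T_u(k)/k$ is at most 1 and decreases with $k$.

The second bound is, for $0<\delta\leq\eta$,
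\begin{equation}\label{mom}
\lan(1+\bX_\cl^2)\,|\cl|^t\ran\leq C\delta^{-2t}\qquad(t=\tfrac14,\tfrac12)\,.
\end{equation}
To see this, put $h=\eta/(2\sqrt k)$. The probability that $\cl$ is a given graph with at most $k$ sites has the form $P_p=p^j(1-p)^l$, with $j+l\leq2dk$. Hence $P_p^2\leq CP_{p-h}P_{p+h}$. Since $\sum_\cl X^2\leq(|\cl|\sum_\cl X^4)^{1/2}$, the Cauchy--Schwarz inequality gives
\[
\Big\lan\sum_\cl X^2;\,|\cl|\leq k\Big\ran\leq C\sqrt{\chi_4(p-h)\,T_{p+h}(k)}\leq Ck\,.
\]
The left-hand side is also at most $\chi_2\leq C\delta^{-2}$. Now use $|\cl|\bX_\cl^2\leq\sum_\cl X^2$ and sum over the ranges $k/2<|\cl|\leq k$ with $k=1,2,4,\dots$ This gives
\[
\lan\bX_\cl^2|\cl|^t\ran\leq C\sum_kk^{t-1}\min(k,\delta^{-2})\leq C\delta^{-2t}\,.
\]
Together with $\lan|\cl|^t\ran\leq\chi^t$, this proves Eq.\ (\ref{mom}).

We turn to Eq.\ (\ref{B}). Let the level rise continuously. When a link joins two clusters $A$ and $B$, the sum of squared distances to the centers of mass grows by
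\begin{equation}\label{Delta}
\Delta(A,B)=\frac{|A||B|}{|A|+|B|}\,(\bX_A-\bX_B)^2\,.
\end{equation}
By mass transport, the change at each site may be charged to the link that causes it. Furthermore, given $U_e=u$, the configuration just below level $u$ has the law of the level-$u$ configuration given $U_e>u$. Therefore
\begin{equation}\label{dM}
\frac{dM}{dp}=\frac1{1-p}\sum_i\big\lan\Delta(\cl_p(0),\cl_p(e_i))\big\ran\,.
\end{equation}
Here $\Delta$ vanishes unless the clusters are distinct, and
\[
\Delta\leq3\min(|A|,|B|)\,[1+\phi_p(0)^2+\phi_p(e_i)^2]\,.
\]
Given one cluster, the other lies in its complement and is stochastically no larger than $\cl$. Equations (\ref{T}) and (\ref{mom}) now give
\[
dM/dp\leq C\lan(1+\bX_\cl^2)\,T_p(|\cl|)\ran\leq C/\delta\,.
\]

For the reverse inequality we move the two clusters apart, as Aizenman and Newman did for $d\chi/dp$ \cite{aiz84}. Let $z=Re_1$, and force open the $R$ links from $0$ to $z$ one at a time. The resulting increments add up to at least $\Delta(\cl_p(0),\cl_p(z))$, because increments are nonnegative and their total does not depend on the order in which sets are merged. Forcing links open multiplies probabilities by at most $p^{-R}$. Thus
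\begin{equation}\label{sep}
dM/dp\geq R^{-1}p^R\,\big\lan\Delta(\cl_p(0),\cl_p(z))\big\ran\,.
\end{equation}

Let $A=\cl_p(0)$, and let $B'$ be the cluster of $z$ in an independent configuration. Let $B$ be the part of $B'$ still connected to $z$ when the sites of $A$ are deleted. On the event $z\notin A$, the pair $(A,B)$ is distributed as $(\cl_p(0),\cl_p(z))$. We weight the pair of configurations by $|A||B'|/\chi^2$. Under this weighted law, $A$ and $B'$ remain independent.

Every site of $B'\setminus B$ is connected to $z$ through a site of $A$. By the BK and tree-graph inequalities, the weighted mean of $\rho=|B'\setminus B|/|B'|$ is therefore at most
\begin{equation}\label{tri}
(\tau_p*\tau_p*\tau_p)(z)\leq CR^{6-d}\,.
\end{equation}
The weighted means of $\bX_A^2$ and of $|A|^{-1}\sum_AX^2$ are $\chi_2/2\chi$ and $\chi_2/\chi$, both $\asymp1/\delta$. Those of $\bX_A^4$ and $|A|$ are at most $\chi_4/\chi$ and $\chi^2$, both $O(\delta^{-2})$. The Paley--Zygmund and Markov inequalities, with reflection symmetry, thus provide constants $\kappa$ and $K$ such that, with weighted probability at least $\kappa$,
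\[
\bX_A\leq-\frac{\kappa}{\sqrt\delta}\,,\quad|A|\leq\frac K{\delta^2}\,,\quad\frac1{|A|}\sum_AX^2\leq\frac K\delta\,.
\]
The mirror image of this event holds for $B'-z$ with the same probability. By Eq.\ (\ref{tri}) we can fix $R$, independently of $\delta$, such that with weighted probability at least $\kappa^2/2$ both events occur and $\rho\leq\min(1/2,\kappa^2/4K)$. In that case
\[
|\bX_B-\bX_{B'}|=\frac1{|B|}\Big|\sum_{B'\setminus B}(X-\bX_{B'})\Big|\leq2\sqrt{\frac{\rho K}\delta}\leq\frac\kappa{\sqrt\delta}\,.
\]
Hence $\bX_B-\bX_A\geq\kappa/\sqrt\delta$ and $\Delta(A,B)/(|A||B'|)\geq\kappa^2\delta/4K$. Removing the weight gives $\lan\Delta\ran\geq c\chi^2\delta\geq c/\delta$. With Eq.\ (\ref{sep}), this proves Eq.\ (\ref{B}).

\section{A trial potential for the onset of ac conduction}

Only the upper bound of Eq.\ (\ref{A}) is left. The potential $\psi_p$ is not good enough, since it dissipates energy on links between small clusters. A cluster of $n$ sites has admittance $sn$, and it should follow its neighbor across any link whose rate exceeds $sn$. We implement this by a merging process, which is related to invasion percolation \cite{wil83} and frozen percolation \cite{ald00}.

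Fix $y$, and put $p=p_y$, $\delta=y/\beta$ and
\begin{equation}
N(u)=\delta^{-2}e^{-a\beta(u-p)}\qquad(u\geq p)\,.
\end{equation}
From Eq.\ (\ref{rates}) and $y\geq1$,
\begin{equation}\label{N}
\Gamma(u)\leq s_yN(u)\,,\qquad(u-p)\sqrt{N(u)}\leq C\,.
\end{equation}
Call $x$ {\it pinned} at level $u$ if $|\cl_u(x)|\geq N(u)$. A pinned site stays pinned. All sites are pinned at the level $u_*$ defined by $N(u_*)=1$, and $u_*\in I$ for large $\beta$.

We start from $\psi_p$ and raise $u$ from $p$ to $u_*$. When a link opens, the potential $\psi_u=X+\phi_u$ is updated as follows.
\begin{itemize}
\item[(i)] If the link joins two distinct unpinned clusters, their union receives its center of mass as potential.
\item[(ii)] If it joins an unpinned cluster to a pinned site $x'$, the cluster takes the potential of $x'$.
\item[(iii)] Otherwise nothing changes.
\end{itemize}
Thus an unpinned cluster always has its center of mass as potential, and the potential of a pinned site never changes. The trial potential is $\psi_{u_*}$.

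We must check that this is well defined on the infinite lattice. If $x$ becomes pinned through rule (ii), let $S(x)$ be the union of $S(x')$ and the cluster of $x$ just before that step. Otherwise let $S(x)$ be the cluster of $x$ at the level where it becomes pinned.

To see that the recursion stops, split $(p,u_*]$ into finitely many intervals $(v,v']$ with $2dN(p)(v'-v)/(1-v)\leq1/2$. For each interval, take the level-$v$ clusters with fewer than $N(p)$ sites, and join them by the links with labels in $(v,v']$. The resulting components are dominated by a subcritical branching process with bounded offspring, so their sizes have exponential tails. The levels decrease along the recursion, and all pieces of $S(x)$ added by rule (ii) within one interval lie in one such component. The recursion therefore stops almost surely. Its last piece is a level-$p$ cluster or has fewer than $2N(p)$ sites. So $S(x)$ is a connected set covered by a fixed number of components with exponential tails. A union bound over their locations shows that $|S(x)|$ has all moments. The same is true of $\sup_u|\phi_u(x)|\leq|S(x)|$.

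Put $S_u(x)=S(x)$ if $x$ is pinned at level $u$, and $S_u(x)=\cl_u(x)$ otherwise. Induction along the recursion gives three properties:
\begin{itemize}
\item[(a)] $S_u(x)$ contains $x$ and is connected at level $u$, and $\psi_u$ is constant on it.
\item[(b)] The truncated size $n_u(x)\equiv\min(|\cl_u(x)|,N(u))$ equals $\min(|S_u(x)|,N(u))$.
\item[(c)] The event $S_u(x)=A$, and the value of $\psi_u(x)$ on this event, depend only on labels of links touching $A$.
\end{itemize}
For (b), note that the last piece of $S(x)$ has at least $N(u)$ sites. For (c), note that the history of a piece, up to the level where it is pinned, is decided by the links touching it and by the history of $x'$.

Both terms of Eq.\ (\ref{var}) are controlled by
\begin{equation}
W(u)=\sum_i\big\lan\min(n_u(0),n_u(e_i))\,[\psi_u(e_i)-\psi_u(0)]^2\big\ran .
\end{equation}
Consider first the term $s\phi^2$. On each level-$p$ cluster, $\psi_u$ is constant and $\phi_p$ sums to zero. Hence
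\begin{equation}\label{Y}
Y(u)\equiv\lan\phi_u^2\ran-M(p)=\lan(\psi_u-\psi_p)^2\ran\,.
\end{equation}
A step of type (i) increases $\sum\phi^2$ by $\Delta(A,B)$. A step of type (ii) increases it by $|A|(\nabla_e\psi)^2$, where $A$ is the unpinned cluster. In both cases the increase is at most $(\nabla_e\psi)^2$ times the smaller of the two truncated sizes, all evaluated just before the step. The argument leading to Eq.\ (\ref{dM}) gives
\begin{equation}\label{YW}
Y(u)\leq\int_p^u\frac{W(v)}{1-v}\,dv\,.
\end{equation}

Consider next the dissipation. Links with label at most $p$ contribute nothing. A link with label $u\in(p,u_*]$ ends up with a potential drop only if both its ends were pinned before it opened. The drop is then already final, and both truncated sizes equal $N(u)\geq\Gamma(u)/s_y$. The values of labels above $u_*$ do not affect $\psi_{u_*}$, and $\int_{u_*}^1\Gamma\,du\leq s_y/(a\beta)$. Equation (\ref{var}) thus yields
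\begin{equation}\label{sW}
\sigma(s)\leq sM(p)+C(s+s_y)\int_p^{u_*}\!W\,du+\frac{Cs_y}\beta W(u_*)\,.
\end{equation}

Finally we bound $W$. If $\psi_u(0)\neq\psi_u(e_i)$, the sets $S_u(0)$ and $S_u(e_i)$ are disjoint by (a). Condition on one of them and on the labels of the links touching it. By (c) the remaining labels are independent and uniform, so the other set is stochastically no larger than $\cl_u(0)$. We apply this to each term of
\[
[\psi_u(e_i)-\psi_u(0)]^2\leq3[1+\phi_u(0)^2+\phi_u(e_i)^2]\,.
\]
Using (b) and Eqs.\ (\ref{T}) and (\ref{N}), we get
\[
W\leq C\lan(1+\phi_u^2)\,T_u(n_u)\ran\leq C\lan(1+\phi_u^2)\sqrt{n_u}\ran\,,
\]
with all fields evaluated at the origin. Since $n_u\leq N$, Eq.\ (\ref{Y}) turns this into
\begin{equation}\label{W2}
W\leq CN^{1/4}\lan(1+\phi_p^2)\,n_u^{1/4}\ran+C\sqrt N\,Y\,.
\end{equation}

Now condition on $\cl_p(0)=A$. At most $2d|A|$ links leave $A$. Each is open at level $u$ with probability $(u-p)/(1-p)$, and then adds on average at most $T_u(N)\leq C\sqrt N$ to $n_u$. By Eq.\ (\ref{N}), the conditional mean of $n_u$ is at most $C|A|$. Jensen's inequality and Eq.\ (\ref{mom}) bound the average in Eq.\ (\ref{W2}) by $C\delta^{-1/2}$. We arrive at
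\begin{equation}\label{W3}
W(u)\leq\frac C\delta\,e^{-a\beta(u-p)/4}\,[1+Y(u)]\,.
\end{equation}
The factor multiplying $1+Y$ has integral at most $C/(\beta\delta)=C/y$. Gronwall's inequality, applied to Eqs.\ (\ref{YW}) and (\ref{W3}), gives $1+Y\leq e^{C/y}\leq C$. Consequently both $\int W\,du$ and $W(u_*)/\beta$ are at most $C/y$. Equation (\ref{sW}) now gives the upper bound of Eq.\ (\ref{A}), and the proof of Eqs.\ (\ref{main1}) and (\ref{main2}) is complete.

\section{Open questions}

The bounds leave several matters undecided:
\begin{itemize}
\item For $d\geq11$: Can the additive constant in Eq.\ (\ref{main2}) be replaced by $1+o(1)$, so that the limit is exactly $1+\stil$? Does $\re\sigma/\sigma(0)$ converge as a function of $w$?

\item For $6\leq d\leq10$: Does the EMA fail here too? Our proof applies in any dimension $d>6$ in which Eqs.\ (\ref{in1})--(\ref{in3}) hold. In six dimensions logarithmic corrections are expected.

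\item For $d<6$: Is $f$ of order $M(p_c-1/\beta)$, and is the tail of the master curve $\stil/(\ln\stil)^{2\nu-\beta_p}$? If so, the exponent $2/d_0$ in the tail of the DCA is set by the static geometry of percolation clusters rather than by a harmonic dimension.
\end{itemize}

\end{document}
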